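\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Cont}{\mathrm{Cont}_0}
\newcommand{\tCont}{\widetilde{\mathrm{Cont}}_0}
\newcommand{\dbar}{\bar\partial_J}

\begin{document}

\title{Positive loops, Floer spheres and the Weinstein Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Albers, Fuchs and Merry that non-orderable contact manifolds satisfy the Weinstein conjecture. If a contact form has no contractible Reeb orbits, then every translation-invariant Floer equation for spheres in the symplectization has a solution. If a positive loop existed without a Reeb orbit in its class, one such equation would have no solution, by Stokes' theorem. Neither Floer homology nor SFT compactness is used.
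\end{abstract}

\maketitle

\section{Introduction}

The \emph{Weinstein conjecture} \cite{We} predicts that every contact form supporting a closed cooriented contact manifold $(\Sigma,\xi)$ has a closed Reeb orbit.

Eliashberg and Polterovich \cite{EP} defined a relation on the identity component $\Cont(\Sigma,\xi)$ of the contactomorphism group and on its universal cover $\tCont(\Sigma,\xi)$. Either group is called \emph{non-orderable} if this relation fails to be a partial order; the definitions are recalled in Section~\ref{sec:prelim}. The purpose of this article is to give a simple proof of the following result of Albers, Fuchs and Merry \cite[Theorem 1.1]{AFM15}.

\begin{thm}\label{thm:main}
Let $\alpha$ be any contact form supporting $(\Sigma,\xi)$. If $\Cont(\Sigma,\xi)$ is non-orderable, then $\alpha$ has a closed Reeb orbit. If $\tCont(\Sigma,\xi)$ is non-orderable, then $\alpha$ has a contractible closed Reeb orbit.
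\end{thm}

Non-orderability yields a \emph{positive} loop of contactomorphisms, that is, a loop with positive contact Hamiltonian. For any loop $\varphi=\{\varphi_t\}_{t\in S^1}$, let $o_\varphi$ be the homotopy class of an orbit $t\mapsto\varphi_t(x)$, and let $\theta^t$ be the Reeb flow of $\alpha$. We deduce Theorem~\ref{thm:main} from the next statement, which also contains the sharpened form given in \cite{AFM15}.

\begin{thm}\label{thm:loop}
Suppose that $\alpha$ has no contractible closed Reeb orbits, and let $\varphi$ be a loop of contactomorphisms with contact Hamiltonian $h$. Then there are $x\in\Sigma$ and $\eta\in[\min h,\max h]$ such that $t\mapsto\theta^{\eta t}(x)$, $t\in[0,1]$, is a loop in the free homotopy class of $o_\varphi$.
\end{thm}

Recall that $(\Sigma,\xi)$ is \emph{hypertight} if some supporting form has no contractible closed Reeb orbits. Applying Theorem~\ref{thm:loop} to the loops $t\mapsto\varphi_{kt}$, $k\ge1$, we recover a second result of \cite{AFM15}.

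\begin{cor}
On a hypertight contact manifold, $o_\varphi\in\pi_1(\Sigma)$ has infinite order for every positive loop $\varphi$.
\end{cor}

\begin{rem}
The proof in \cite{AFM15} constructs Rabinowitz Floer homology in the symplectization, together with its spectral invariants. It rests on an SFT compactness theorem for degenerate contact forms, obtained by the method of \cite{CM}. Meiwes and Naef \cite{MeN} extended this homology to all supporting forms on a hypertight manifold. The closest earlier proof is in the sequel \cite{AFM17}, which contains Theorem~\ref{thm:loop} with sharper period bounds. There the homology is replaced by a stretching argument, but the Rabinowitz functional, the cutoffs in the symplectization and SFT compactness remain. A recent suggestion for doing contact Floer theory on hypertight manifolds \cite[Section 1.1]{CKZ} also appeals to SFT compactness. Oh \cite{Oh1,Oh2} pursues a different approach through contact instantons and has announced the Weinstein conjecture in general; that work is not used here.
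\end{rem}

\begin{rem}
The simplification comes from two observations. First, we do not cut off the Hamiltonian, so Floer's equation is invariant under translations of the symplectization. On the sphere a gradient bound then gives compactness, and this bound follows from Stokes' theorem and one bubbling argument. Second, a homogeneous Hamiltonian without periodic orbits can be slowly increased at no net cost in energy. This replaces both the Lagrange multiplier and the passage to an infinitely long cylinder. The only non-elementary inputs are the regularity and index theory of Cauchy--Riemann operators and Smale's mod~$2$ degree. We do not treat the count of translated points which is also proved in \cite{AFM15}.
\end{rem}

\begin{rem}
Several ingredients are borrowed. The degree argument for an inhomogeneous Cauchy--Riemann equation is Gromov's \cite[Section 2.3]{Gr}. Massot and Niederkr\"uger \cite{MaN} applied it to discs, for contact forms without contractible Reeb orbits. That holomorphic planes produce Reeb orbits is Hofer's discovery \cite{Ho}; Proposition~\ref{prop:plane} is a variant of his theorem under a growth condition that allows a short proof. The potential estimate in Lemma~\ref{lem:apriori} is classical. Detecting orbits by composing a contact isotopy with the Reeb flow is a familiar device, see for instance \cite{MU,CKZ}. Finally, Uljarevi\'c and Zhang \cite{UZ} showed that, in the presence of a filling, contact Floer homology is constant along families without periodic orbits. Theorem~\ref{thm:ivt} reflects the same principle.
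\end{rem}

\section{Preliminaries}\label{sec:prelim}

Since $\Cont(\Sigma,\xi)$ is the product of the groups of the components of $\Sigma$, we assume that $\Sigma$ is connected. We fix a supporting contact form $\alpha$ with Reeb vector field $R$, and put $S^1=\R/\Z$. Paths and loops of contactomorphisms are smooth and start at the identity. Closed Reeb orbits have positive period and may be multiply covered.

The \emph{symplectization} is $S\Sigma=\R\times\Sigma$ with the form $\omega=d(e^r\alpha)$, where $r$ is the coordinate on $\R$. \emph{Translations} are the maps $(r,x)\mapsto(r+c,x)$. Hamiltonian vector fields are defined by $\omega(X_H,\cdot)=-dH$. We call $H$ \emph{homogeneous} if $H=e^rh$ for a function $h$ on $\Sigma$. In this case $X_H$ is translation invariant. For example, $X_{e^r}=R$.

The \emph{contact Hamiltonian} of a path $\varphi$ is defined by $h_t\circ\varphi_t=\alpha(\frac{d}{dt}\varphi_t)$. If $\varphi_t^*\alpha=e^{\kappa_t}\alpha$, then
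\begin{equation}\label{eq:lift}
\Phi_t(r,x)=\big(r-\kappa_t(x),\varphi_t(x)\big)
\end{equation}
is the flow of $H_t=e^rh_t$. It commutes with translations, and it is a loop if $\varphi$ is.

Write $\psi\geq\id$ if $\psi$ is represented by a path with $h\ge0$, and $\psi\geq\psi'$ if $\psi\psi'^{-1}\geq\id$. This defines a reflexive and transitive relation on both $\Cont(\Sigma,\xi)$ and $\tCont(\Sigma,\xi)$, so non-orderability is the failure of antisymmetry. We need one direction of the criterion of Eliashberg and Polterovich, and we recall their argument.

\begin{prop}[{\cite[Section 2.1]{EP}}]\label{prop:EP}
If $\Cont(\Sigma,\xi)$ is non-orderable, there is a positive loop. If $\tCont(\Sigma,\xi)$ is non-orderable, there is a contractible positive loop.
\end{prop}

\begin{proof}
Take $\psi\neq\id$ with $\psi\ge\id$ and $\psi^{-1}\ge\id$. Concatenating the two paths, made stationary near their ends, gives a non-constant loop $\varphi$ with $h\geq0$. It is contractible in the second case. Replacing $\varphi_t$ by $\varphi_{t+t_0}\varphi_{t_0}^{-1}$, we may assume that $h_0>0$ on a non-empty open set $U$. As $\Cont(\Sigma,\xi)$ acts transitively, finitely many images $g_i(U)$ cover $\Sigma$.

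A product of flows $\Phi_t\Phi'_t$ has Hamiltonian $H_t+H'_t\circ\Phi_t^{-1}$. Hence the loop $\varphi'_t=\prod_i g_i\varphi_tg_i^{-1}$ is non-negative, and it is positive at $t=0$. It is thus positive for $|t|\le1/m$, for some integer $m$. Then $\prod_{l=1}^m\varphi'_{t+l/m}(\varphi'_{l/m})^{-1}$ is a positive loop. All these operations preserve contractibility.
\end{proof}

We fix a translation-invariant almost complex structure $J$ on $S\Sigma$ such that $J\partial_r=R$, $J\xi=\xi$, and $d\alpha(\cdot,J\cdot)$ is a metric on $\xi$. Norms on $S\Sigma$ always refer to the complete, translation-invariant metric
\begin{equation}\label{eq:metric}
|v|^2=dr(v)^2+\alpha(v)^2+d\alpha(v,Jv),\qquad\text{for which}\qquad\omega(v,Jv)=e^r|v|^2 .
\end{equation}
For a map or a loop in $S\Sigma$, the letter $a$ denotes its $\R$-component.

\section{The inhomogeneous Cauchy--Riemann equation}\label{sec:CR}

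Let $(S^2,j)$ be the round unit sphere in $\R^3$. Let $\mathcal N$ be the space of translation-invariant $C^4$ families of complex antilinear maps
\[
\nu(z,y):T_zS^2\to T_yS\Sigma,\qquad(z,y)\in S^2\times S\Sigma .
\]
These are the $C^4$ sections of a vector bundle over the compact manifold $S^2\times\Sigma$, so $\mathcal N$ is a separable Banach space. We study maps $u:S^2\to S\Sigma$ satisfying
\begin{equation}\label{eq:CR}
\dbar u:=\tfrac12(du+J\circ du\circ j)=\nu(\cdot,u).
\end{equation}

Fix $p>2$. We use elliptic regularity in the following form, on $S^2$ and on open subsets of $\C$; see \cite[Theorems B.4.1 and B.4.2]{MS}, applied to the graph of $u$.
\begin{enumerate}
\item[(E)] Solutions of \eqref{eq:CR} of class $W^{1,p}$ are $C^3$, and they are smooth if $\nu$ is. Suppose that $\nu_k\to\nu$ in $C^4_{\rm loc}$, and that $u_k$ are corresponding solutions whose values and first derivatives are locally uniformly bounded. Then a subsequence converges in $C^1_{\rm loc}$ to a solution for $\nu$.
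\end{enumerate}
The following bound is proved in Section~\ref{sec:compactness}.

\begin{thm}\label{thm:gradient}
Suppose that $\alpha$ has no contractible closed Reeb orbits. Then $\max|du|$ is uniformly bounded over all solutions of \eqref{eq:CR} with $\nu$ in a bounded subset of $\mathcal N$.
\end{thm}

It implies that the equation can always be solved.

\begin{thm}\label{thm:existence}
Suppose that $\alpha$ has no contractible closed Reeb orbits. Then \eqref{eq:CR} has a solution for every $\nu\in\mathcal N$.
\end{thm}

\begin{proof}
We use Smale's theorem \cite[Section 3]{Sm}: for a proper $C^2$ Fredholm map of index zero between separable Banach manifolds, with connected target, the parity of the number of preimages is the same for all regular values.

Fix $z_0\in S^2$ and $y_0\in S\Sigma$. Let $\mathcal B$ be the Banach manifold of null-homotopic $W^{1,p}$ maps $u:S^2\to S\Sigma$ with $u(z_0)=y_0$. Let $\mathcal M\subset\mathcal B\times\mathcal N$ be the set of pairs $(u,\nu)$ satisfying \eqref{eq:CR}. The linearization of the equation at such a pair is
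\[
(\zeta,\hat\nu)\longmapsto D\zeta-\hat\nu(\cdot,u)\in L^p ,
\]
where $D$ is a real linear Cauchy--Riemann operator on the trivial bundle $u^*TS\Sigma$, restricted to sections with $\zeta(z_0)=0$. By Riemann--Roch \cite[Theorem C.1.10]{MS}, $D$ is Fredholm of index $\dim S\Sigma-\dim S\Sigma=0$.

The sections $\hat\nu(\cdot,u)$ span every fibre and form a module over $C^\infty(S^2)$, so they are dense in $L^p$. The linearization is therefore onto. Hence $\mathcal M$ is a $C^2$ Banach manifold, and the projection $\mathrm{pr}:\mathcal M\to\mathcal N$ is Fredholm of index zero. Its regular points are those where $D$ is onto.

The projection is proper. Indeed, if $(u_k,\nu_k)\in\mathcal M$ and $\nu_k$ converges, then $|du_k|$ is bounded by Theorem~\ref{thm:gradient}. Since $u_k(z_0)=y_0$, the images stay in a compact set, and (E) applies.

As $\omega$ is exact, $J$-holomorphic spheres are constant, so $\mathrm{pr}^{-1}(0)$ is a single point. There $D$ is the standard operator $\bar\partial$ on vector-valued functions vanishing at $z_0$. It is injective by Liouville's theorem, hence onto. Thus every regular value of $\mathrm{pr}$ has an odd number of preimages. A point outside the image would be a regular value with none.
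\end{proof}

\section{Periodic orbits}\label{sec:orbits}

In this section $K^\tau_t$, $(\tau,t)\in[0,1]\times S^1$, is a smooth family of homogeneous Hamiltonians on $S\Sigma$, with vector fields $X^\tau_t$. By a periodic orbit of $K^\tau$ we mean a loop $\gamma:S^1\to S\Sigma$ with $\dot\gamma=X^\tau_t(\gamma)$.

\begin{lem}\label{lem:gap}
Suppose that no $K^\tau$ has a contractible periodic orbit. Then there is $c>0$ such that, for all $\tau$ and all smooth contractible loops $\gamma:S^1\to S\Sigma$,
\begin{equation}\label{eq:gap}
\int_{S^1}e^{a}\,|\dot\gamma-X^\tau_t(\gamma)|^2\,dt\ \ge\ c\int_{S^1}e^{a}\,dt .
\end{equation}
\end{lem}

\begin{proof}
Translating $\gamma$ multiplies both sides by the same factor. So if the lemma fails, there are $\tau_k\to\tau$ and contractible loops $\gamma_k$ with $\max a_k=0$ and $\|w_kY_k\|_{L^2}\to0$, where
\[
w_k:=e^{a_k/2},\qquad Y_k:=\dot\gamma_k-X^{\tau_k}_t(\gamma_k).
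\]
By translation invariance, all the vector fields have norm at most some constant $2A$. Thus $\dot w_k\ge-Aw_k-\frac12w_k|Y_k|$. Integrating this inequality from a point where $w_k=1$ gives
\[
\min w_k\ \ge\ e^{-A}-\tfrac12\|w_kY_k\|_{L^1}.
\]
Hence the functions $a_k$ are uniformly bounded, and $\|Y_k\|_{L^2}\to0$. The loops $\gamma_k$ are therefore bounded in $W^{1,2}$, and a subsequence converges uniformly to a periodic orbit of $K^\tau$. This orbit is contractible, a contradiction.
\end{proof}

\begin{thm}\label{thm:ivt}
Suppose that $\alpha$ has no contractible closed Reeb orbits. If $K^0\le0\le K^1$, then some $K^\tau$ has a contractible periodic orbit.
\end{thm}

\begin{proof}
Suppose not, and let $c$ be as in Lemma~\ref{lem:gap}. The function $e^{-r}\partial_\tau K^\tau_t$ is bounded. We can thus choose $L>0$ and a smooth function $\tau:\R\to[0,1]$, equal to $0$ for $s\le0$ and to $1$ for $s\ge L$, which varies so slowly that $\partial_sK^{\tau(s)}_t\le\frac c2e^r$. Let $\chi:\R\to[0,1]$ be smooth and compactly supported, equal to $1$ on $[0,L]$, non-decreasing for $s\le0$ and non-increasing for $s\ge L$. Set
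\[
G_{s,t}:=\chi(s)K^{\tau(s)}_t .
\]
So $G$ decreases from $0$ to $K^0$, moves slowly to $K^1$, and decreases to $0$ again:
\begin{equation}\label{eq:slow}
\partial_sG\le\tfrac c2\,e^r\quad\text{for }s\in[0,L],\qquad\partial_sG\le0\quad\text{for }s\notin[0,L].
\end{equation}

Identify the complement of the two poles of $S^2$ with $\R\times S^1$, so that $j\partial_s=\partial_t$. The form $\nu=\frac12(JX_G\,ds+X_G\,dt)$ vanishes near the poles and defines a smooth element of $\mathcal N$. Theorem~\ref{thm:existence} provides a smooth map $u:S^2\to S\Sigma$ which on $\R\times S^1$ satisfies
\[
\partial_su+J\big(\partial_tu-X_G(u)\big)=0 .
\]
By \eqref{eq:metric},
\[
e^a|\partial_tu-X_G(u)|^2=\omega\big(\partial_su,\partial_tu-X_G(u)\big)
=\omega(\partial_su,\partial_tu)-\partial_s\big(G(u)\big)+(\partial_sG)(u).
\]
Integrate this over $\R\times S^1$. The first term on the right contributes zero because $\omega$ is exact, and the second because $G$ vanishes for large $|s|$. Every loop $u(s,\cdot)$ is contractible, so \eqref{eq:gap} and \eqref{eq:slow} give
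\[
c\int_{[0,L]\times S^1}e^a\ \le\ \int_{\R\times S^1}e^a|\partial_tu-X_G(u)|^2\ =\ \int_{\R\times S^1}(\partial_sG)(u)\ \le\ \frac c2\int_{[0,L]\times S^1}e^a .
\]
This is impossible.
\end{proof}

The results of the Introduction follow.

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Let $\Phi_t$ be the lifted loop \eqref{eq:lift}, generated by $H_t=e^rh_t$. Put
\[
K^\tau_t:=\big(\eta_\tau e^r-H_t\big)\circ\Phi_t,\qquad\eta_\tau:=(1-\tau)\min h+\tau\max h .
\]
These Hamiltonians are homogeneous and $1$-periodic in $t$, and $K^0\le0\le K^1$. By Theorem~\ref{thm:ivt}, some $K^\tau$ has a contractible periodic orbit $\gamma$. The loop $y(t):=\Phi_t(\gamma(t))$ satisfies
\[
\dot y=X_{H_t}(y)+D\Phi_t\,X^\tau_t(\gamma)=X_{H_t}(y)+\big(\eta_\tau R(y)-X_{H_t}(y)\big)=\eta_\tau R(y).
\]
Since $\gamma$ is homotopic to a constant loop, $y$ is homotopic to an orbit of $\Phi_t$. Its projection to $\Sigma$ is the required loop.
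\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha$ has a contractible closed Reeb orbit, both assertions hold. Assume it has none. If $\Cont(\Sigma,\xi)$ is non-orderable, Proposition~\ref{prop:EP} gives a positive loop $\varphi$. Theorem~\ref{thm:loop} then gives a closed Reeb orbit of period $\eta\ge\min h>0$ in the class of $o_\varphi$. If $\tCont(\Sigma,\xi)$ were non-orderable, we could take $\varphi$ contractible. The orbit would then be contractible, contrary to our assumption.
\end{proof}

\section{Compactness}\label{sec:compactness}

It remains to prove Theorem~\ref{thm:gradient}. Let $u$ be any map to $S\Sigma$ from a Riemann surface with a conformal metric. Write $d^\xi u$ and $\bar\partial^\xi u$ for the $\xi$-components of $du$ and $\dbar u$. We use Hilbert--Schmidt norms, so that $|du|^2=|da|^2+|u^*\alpha|^2+|d^\xi u|^2$. There are two pointwise identities:
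\begin{align}
u^*d\alpha&=\big(\tfrac12|d^\xi u|^2-|\bar\partial^\xi u|^2\big)\,\vol,\label{eq:id1}\\
u^*\alpha&=*da+2\,\alpha\circ\dbar u.\label{eq:id2}
\end{align}
The first is obtained by expanding the squared norm of the $\xi$-component of $\partial_su+J\partial_tu$ in conformal coordinates. The second follows from $\alpha\circ J=dr$ and $*da=-da\circ j$.

\begin{lem}\label{lem:apriori}
For every $N>0$ there is $C>0$ such that every $C^3$ map $u:S^2\to S\Sigma$ with $\|\dbar u\|_{L^2}\le N$ satisfies
\[
\int_{S^2}|d^\xi u|^2\le 2N^2\qquad\text{and}\qquad\int_B|du|\le C\sqrt{\mathrm{area}(B)}\quad\text{for all discs }B\subset S^2 .
\]
\end{lem}

\begin{proof}
Write $u^*d\alpha=F\,\vol$. By Stokes' theorem $\int F=0$, so \eqref{eq:id1} gives the first estimate, and also $\|F\|_{L^1}\le2N^2$. Let
\[
P(z):=\frac1{2\pi}\int_{S^2}\log|z-w|\,F(w)\,\vol(w),
\]
where $|z-w|$ is the distance in $\R^3$. The kernel is the Green function of the sphere, so $d{*}dP=F\,\vol$. The cap $\{z:|z-w|\le\rho\}$ has area $\pi\rho^2$. Among all sets $B$ of this area it maximizes $\int_B|z-w|^{-1}\vol(z)$, with value $2\pi\rho$. Hence, if $\mathrm{area}(B)=\pi\rho^2$,
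\begin{equation}\label{eq:potential}
\int_B|dP|\le\frac1{2\pi}\int_{S^2}|F(w)|\int_B\frac{\vol(z)}{|z-w|}\,\vol(w)\le2N^2\rho .
\end{equation}

The form $\beta:=u^*\alpha-*dP$ is closed, and \eqref{eq:id2} reads
\[
2\,\alpha\circ\dbar u=\beta+*d(P-a).
\]
The two summands are $L^2$-orthogonal by Stokes' theorem, so each has $L^2$-norm at most $2N$. Now
\[
|du|\le|da|+|u^*\alpha|+|d^\xi u|\le2|dP|+\big(|d(P-a)|+|\beta|+|d^\xi u|\big),
\]
and the term in brackets has $L^2$-norm at most $6N$. The second estimate follows from \eqref{eq:potential} and the Cauchy--Schwarz inequality.
\end{proof}

Both estimates survive rescaling, which leads to the following statement. Its proof occupies the next section. We write $D_\rho=\{z\in\C:|z|\le\rho\}$.

\begin{prop}\label{prop:plane}
Let $v:\C\to S\Sigma$ be a non-constant $J$-holomorphic map. Suppose that, for some constant $C$,
\begin{equation}\label{eq:growth}
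\int_\C|d^\xi v|^2<\infty\qquad\text{and}\qquad\int_{D_\rho}|dv|\le C\rho\quad\text{for all }\rho>0 .
\end{equation}
Then $\alpha$ has a contractible closed Reeb orbit.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
Suppose that $u_k$ solves \eqref{eq:CR} for a bounded sequence $\nu_k\in\mathcal N$, and that $\mu_k:=\max|du_k|\to\infty$. Since $\dbar u_k$ is uniformly bounded, Lemma~\ref{lem:apriori} applies with constants $N$ and $C$ independent of $k$.

Use a stereographic coordinate $z$, in which the round metric is $4|dz|^2/(1+|z|^2)^2$. After rotating $S^2$ and translating $S\Sigma$, we may assume that $|du_k|$ is maximal at $z=0$ and that $a_k(0)=0$. The sequence $\nu_k$ remains bounded. The maps $v_k(z):=u_k(z/\mu_k)$ satisfy $|dv_k|\le2=|dv_k(0)|$ in the Euclidean metric of $\C$. They solve equations of the form \eqref{eq:CR} whose inhomogeneous terms tend to zero in $C^4_{\rm loc}$. By (E), a subsequence converges in $C^1_{\rm loc}$ to a non-constant $J$-holomorphic map $v:\C\to S\Sigma$.

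By conformal invariance, $\int_\C|d^\xi v|^2\le2N^2$. For $\mu_k\ge\rho$, the disc $B_k=\{|z|\le\rho/\mu_k\}\subset S^2$ has area at most $4\pi\rho^2/\mu_k^2$, and the round metric dominates the Euclidean one on it. Therefore
\[
\int_{D_\rho}|dv_k|\le\mu_k\int_{B_k}|du_k|\le2\sqrt\pi\,C\rho .
\]
Thus $v$ satisfies \eqref{eq:growth}, and Proposition~\ref{prop:plane} contradicts the assumption on $\alpha$.
\end{proof}

\section{Proof of Proposition \ref{prop:plane}}

Write $v=(a,f)$. By \eqref{eq:id1} and \eqref{eq:id2} we have $v^*\alpha=*da$ and $\Delta a=\frac12|d^\xi v|^2$. Set
\[
T:=\int_\C v^*d\alpha=\frac12\int_\C|d^\xi v|^2<\infty .
\]
We show that there is a contractible closed Reeb orbit of period $T$.

\medskip
\emph{Step 1: $T$ is positive.} Otherwise $d^\xi v=0$ and $a$ is harmonic. The mean value property for the partial derivatives of $a$, together with \eqref{eq:growth}, gives
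\[
|da(z)|\le\frac{C(\rho+|z|)}{\pi\rho^2}\qquad\text{for all }\rho>0 .
\]
So $da=0$, hence $v^*\alpha=0$, and $v$ is constant. This is excluded.

\medskip
\emph{Step 2: Loops that are almost tangent to $R$.} Let $A_k=\{k\le|z|\le2k\}$. By the Cauchy--Schwarz inequality,
\[
\frac1k\int_{A_k}|d^\xi v|\le\sqrt{3\pi}\,\|d^\xi v\|_{L^2(A_k)}\longrightarrow0 .
\]
Choose positive numbers $\delta_k\to0$ which bound the left-hand side, and put $\ell:=2C+1$. Then
\[
\int_{A_k}\big(|dv|+\delta_k^{-1}|d^\xi v|\big)\le\ell k .
\]
Hence there is $\rho_k\in[k,2k]$ such that the same integrand has integral at most $\ell$ over the circle of radius $\rho_k$, with respect to arc length. Consider the contractible loops $\gamma_k(t):=f(\rho_ke^{2\pi it})$ in $\Sigma$. Write
\[
\dot\gamma_k=\dot\sigma_k\,R(\gamma_k)+Y_k,\qquad\text{where}\quad\sigma_k(t):=\int_0^t\alpha(\dot\gamma_k)\quad\text{and}\quad Y_k(t)\in\xi .
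\]
By the choice of $\rho_k$ and Stokes' theorem,
\begin{equation}\label{eq:almost}
\max_{[0,1]}|\sigma_k|\le\ell,\qquad\int_0^1|Y_k|\le\ell\delta_k\to0,\qquad\sigma_k(1)=\int_{D_{\rho_k}}v^*d\alpha\to T .
\end{equation}

\medskip
\emph{Step 3: The Reeb orbit.} Pass to a subsequence with $\gamma_k(0)\to x$. The path $t\mapsto\theta^{-\sigma_k(t)}(\gamma_k(t))$ has velocity $D\theta^{-\sigma_k(t)}Y_k(t)$. The maps $\theta^\sigma$ with $|\sigma|\le\ell$ are uniformly Lipschitz, so by \eqref{eq:almost} the length of this path tends to zero. Consequently
\[
\max_{t\in[0,1]}\mathrm{dist}\big(\gamma_k(t),\theta^{\sigma_k(t)}(x)\big)\longrightarrow0 .
\]
Taking $t=1$ gives $\theta^T(x)=x$. For large $k$ the loop
\[
t\longmapsto\theta^{\sigma_k(t)+t(T-\sigma_k(1))}(x)
\]
is uniformly close to $\gamma_k$, and hence contractible. Linear interpolation of the exponents deforms it, through loops, into the closed Reeb orbit $t\mapsto\theta^{tT}(x)$. This orbit is therefore contractible. \qed

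\end{document}
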